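\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{probl}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title[The reverse Loomis--Whitney inequality]
{An elementary proof of the reverse Loomis--Whitney inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campi, Gritzmann and Gronchi showed that every convex body $K$ in $\R^n$ admits an
orthonormal basis $\{u_1,\ldots,u_n\}$ with
$$
\vol_n(K)^{n-1}\ge \frac{\binom{2n}{n}}{(2n)^n}\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp).
$$
Their proof rests on Zhang's projection inequality and on the Brunn--Minkowski
inequality. We give a short proof, with the same constant, whose tools are
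Gram--Schmidt orthogonalization and Fubini's theorem. The same basis also yields the
optimal order $(c/\sqrt n)^n$ of the constant, due to Koldobsky, Saroglou and Zvavitch,
without the reverse isoperimetric inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{The Loomis--Whitney inequality}
Let $n\ge2$, and let $\CK^n$ be the class of \emph{convex bodies} in $\R^n$, i.e., of
compact convex sets with interior points. Loomis and Whitney \cite{LW} proved that
$$
\vol_n(K)^{n-1}\le\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp)
$$
for every $K\in\CK^n$ and every orthonormal basis $\{u_1,\ldots,u_n\}$. Here $K|u^\perp$
is the image of $K$ under orthogonal projection along $u$.

\subsection{Reversing the inequality}
No estimate in the opposite direction holds if the basis is prescribed. For the
$\varepsilon$-neighborhood of the segment $[0,u_1+\cdots+u_n]$, the quotient of the two
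sides is of order $\varepsilon$. Campi, Gritzmann and Gronchi \cite{CGG} therefore let
the basis depend on the body. Following them, we call an orthonormal basis
$F=\{u_1,\ldots,u_n\}$ a \emph{frame} and put
$$
\Lambda(K;F)=\frac{\vol_n(K)^{n-1}}{\prod_{i=1}^n\vol_{n-1}(K|u_i^\perp)},\qquad
\Lambda(K)=\max_F\Lambda(K;F).
$$
A maximizer is a \emph{best frame} for $K$, and the infimum $\lambda(n)$ of $\Lambda$ on
$\CK^n$ is the \emph{$\LW$-number}. A \emph{reverse Loomis--Whitney inequality} is a
positive lower bound for $\lambda(n)$.

\subsection{Known bounds on the $\LW$-number}
The general inequality of \cite{CGG} is $\lambda(n)\ge\binom{2n}{n}(2n)^{-n}$. It is
obtained by combining Zhang's inequality \cite{Zhang} for the polar projection body with
the construction of a large rectangular crosspolytope inside that body. The
construction uses the Brunn--Minkowski inequality, and so does the standard proof of
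Zhang's inequality \cite{GZ}. The same scheme is extended to bases of a subspace in
\cite{AB}.

Koldobsky, Saroglou and Zvavitch \cite{KSZ} then showed that $\lambda(n)^{1/n}$ is of
order $n^{-1/2}$. Their upper bound comes from an example of Ball \cite{BallShadows}.
Their lower bound uses the minimal surface area position and Ball's reverse
isoperimetric inequality \cite{BallVR}, which depends on the Brascamp--Lieb inequality.

We prove both lower bounds without any of these results. The main idea is to let the
facets of a polytope move in parallel. The resulting family of polytopes is closed under
translation and intersection, and this forces the supremum $V$ of its suitably normalized
volumes to satisfy an inequality $V^2\le \mathrm{const}\cdot V$.

Section~\ref{sec-prelim} fixes the notation, and Section~\ref{sec-main} states the
results. The frame is constructed in Section~\ref{sec-frame}, and the two bounds are
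proved in Section~\ref{sec-bounds}. Section~\ref{sec-facets} adds a short proof of the
theorem of \cite{CGG} on best frames of polytopes.

\section{Preliminaries}\label{sec-prelim}

We write $[m]=\{1,\ldots,m\}$, $t_+=\max\{t,0\}$, and $\|\cdot\|_\infty$ for the maximum
norm.

It is enough to bound $\Lambda$ from below on polytopes. Indeed, if a polytope $P$
contains $K\in\CK^n$, then its projections contain those of $K$. Hence
$\Lambda(K)\ge(\vol_n(K)/\vol_n(P))^{n-1}\Lambda(P)$, and the volume ratio can be made
arbitrarily close to $1$.

From now on, $P\in\CK^n$ is a polytope, translated so that its centroid is the origin.
Let $G_1,\ldots,G_m$ be its facets, $v_j$ the outward unit normal of $G_j$, and $h_j>0$
the distance from the origin to the hyperplane of $G_j$. Set
$$
a_j=\frac{\vol_{n-1}(G_j)}{n\vol_n(P)}\,v_j,\qquad
\beta_j=\frac{\vol_{n-1}(G_j)}{n\vol_n(P)}\,h_j,\qquad j\in[m].
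$$
Then $\beta_j$ is the fraction of the volume of $P$ taken up by the pyramid over $G_j$
with apex $0$. Thus
\begin{equation}\label{eq-P}
P=\{x\in\R^n: a_j^Tx\le\beta_j \text{ for } j\in[m]\},\qquad \sum_{j=1}^m\beta_j=1.
\end{equation}
For $S\subset[m]$ let $a_S=\sum_{j\in S}a_j$, and for $z\in\R^n$ let
\begin{equation}\label{eq-N}
N(z)=\sum_{j=1}^m(a_j^Tz)_+=\max_{S\subset[m]}a_S^Tz.
\end{equation}
If $u$ is a unit vector, the projections of the facets $G_j$ with $v_j^Tu>0$ tile
$P|u^\perp$. This gives Cauchy's formula in the form
$\vol_{n-1}(P|u^\perp)=n\vol_n(P)N(u)$. Consequently, for every frame $F$,
\begin{equation}\label{eq-Lambda}
\Lambda(P;F)^{-1}=n^n\vol_n(P)\prod_{i=1}^nN(u_i).
\end{equation}
It also shows that $N(u)=N(-u)>0$. So the $a_j$ span $\R^n$, and, since
$\sum_ja_j^Tu=N(u)-N(-u)$,
\begin{equation}\label{eq-sum}
\sum_{j=1}^ma_j=0.
\end{equation}
No further facts about convex bodies will be needed.

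\section{Main results and an open problem}\label{sec-main}

Our principal aim is a simple proof of the reverse Loomis--Whitney inequality
\cite[Theorem~5]{CGG}.

\begin{thm}[Campi, Gritzmann and Gronchi]\label{thm-main}
Every $K\in\CK^n$ satisfies
$$
\Lambda(K)\ge\frac{\binom{2n}{n}}{(2n)^n}.
$$
\end{thm}

A second estimate for the same frame gives the lower bound of \cite[Theorem~3.1]{KSZ},
which is stated there with an unspecified absolute constant. It is weaker than
Theorem~\ref{thm-main} in small dimensions, but has the correct order as $n\to\infty$.

\begin{thm}[Koldobsky, Saroglou and Zvavitch]\label{thm-order}
Every $K\in\CK^n$ satisfies
$$
\Lambda(K)\ge\left(\frac{c}{\sqrt n}\right)^n,\qquad\text{with } c=\frac{2}{e^2}.
$$
\end{thm}

Formula \eqref{eq-Lambda} also leads directly to \cite[Theorem~1]{CGG}, which is derived
there from a result on minimal enclosing rectangles.

\begin{thm}[Campi, Gritzmann and Gronchi]\label{thm-facets}
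In a best frame for a polytope $P$, every vector, with at most one exception, is parallel
to some facet of $P$.
\end{thm}

We do not claim new bounds. If one inserts the sharp constant of \cite{BallVR} into the
argument of \cite{KSZ}, one finds
\begin{equation}\label{eq-sharp}
\lambda(n)\ge\frac{2^n\,n!}{n^n(n+1)^{(n+1)/2}},
\end{equation}
which is numerically better than Theorems~\ref{thm-main} and~\ref{thm-order}. Our method
does not reach this constant.

\begin{probl}
Is there an equally elementary proof of \eqref{eq-sharp}?
\end{probl}

\section{A frame for polytopes}\label{sec-frame}

The following lemma replaces the product in \eqref{eq-Lambda} by a determinant. Its proof
is Gram--Schmidt orthogonalization with pivoting. Geometrically, this is the classical
choice of successive diameters, applied to the projection body of $P$. That device is
used in \cite[Section~7]{CGG} for circumscribed boxes, and its polar form produces the
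crosspolytope mentioned in the introduction.

\begin{lem}\label{lem-frame}
There are sets $S_1,\ldots,S_n\subset[m]$ such that the matrix $C$ with rows
$a_{S_1}^T,\ldots,a_{S_n}^T$ is invertible and
$$
\Lambda(P)^{-1}\le n^n\vol_n(P)\,|\det C|.
$$
\end{lem}

\begin{proof}
For $i=1,\ldots,n$ in turn, choose $S_i$ so that the distance $d_i$ of $a_{S_i}$ from
$L_i=\lin\{a_{S_k}:k<i\}$ is as large as possible. Since the $a_j$ span $\R^n$, all $d_i$
are positive, and $|\det C|=d_1\cdots d_n$. Let $\{u_1,\ldots,u_n\}$ be the Gram--Schmidt
orthonormalization of $a_{S_1},\ldots,a_{S_n}$. As $u_i$ is a unit vector orthogonal to
$L_i$, we have
$$
a_S^Tu_i\le\operatorname{dist}(a_S,L_i)\le d_i\qquad\text{for all } S\subset[m].
$$
Hence $N(u_i)\le d_i$ by \eqref{eq-N}, and \eqref{eq-Lambda} gives the assertion.
\end{proof}

\section{Bounds on $\Lambda$}\label{sec-bounds}

Let $C$ be as in Lemma~\ref{lem-frame}. It remains to bound $\vol_n(P)\,|\det C|$.

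\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-sum}, $-a_S=a_{[m]\setminus S}$, so \eqref{eq-N} implies
$\|Cz\|_\infty\le N(z)$ for all $z$. For $b\in\R^m$ put $s(b)=b_1+\cdots+b_m$ and
$$
Q(b)=\{x\in\R^n:a_j^Tx\le b_j\text{ for }j\in[m]\},
$$
and let
$$
V=\sup\{\vol_n(Q(b)):s(b)=1\}.
$$
Then $V\ge\vol_n(P)>0$ by \eqref{eq-P}. If $x,y\in Q(b)$, then
$(a_j^T(x-y))_+\le b_j-a_j^Ty$ for each $j$. Summing and using \eqref{eq-sum}, we get
$\|C(x-y)\|_\infty\le s(b)$. Thus $V$ is finite, and $Q(b)$ has at most one point if
$s(b)\le0$. Since $Q(tb)=tQ(b)$ for $t>0$, it follows that
\begin{equation}\label{eq-scale}
\vol_n(Q(b))\le V\,s(b)_+^n\qquad\text{for all } b\in\R^m.
\end{equation}

Now let $Q=Q(b)$ with $s(b)=1$, and let $z\in\R^n$. Then
$$
Q\cap(Q-z)=Q(b'),\qquad\text{where } b_j'=b_j-(a_j^Tz)_+,
$$
and $s(b')=1-N(z)\le1-\|Cz\|_\infty$. By Fubini's theorem and \eqref{eq-scale},
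$$
\vol_n(Q)^2=\int_{\R^n}\vol_n\bigl(Q\cap(Q-z)\bigr)\,dz
\le\frac{V}{|\det C|}\int_{\R^n}(1-\|y\|_\infty)_+^n\,dy.
$$
The last integral equals $2^nn\int_0^1r^{n-1}(1-r)^n\,dr=2^n/\binom{2n}{n}$. Taking the
supremum over $b$ turns the left-hand side into $V^2$. After division by $V$ we obtain
$$
\vol_n(P)\,|\det C|\le V\,|\det C|\le\frac{2^n}{\binom{2n}{n}},
$$
and Lemma~\ref{lem-frame} finishes the proof.
\end{proof}

\begin{rem}
{\rm Integrating the volume of $K\cap(K-z)$ over $z$ goes back to Rogers and Shephard
\cite{RS}, and it is how Gardner and Zhang \cite{GZ} prove Zhang's inequality. On that
route one needs the estimate
$$
\vol_n\bigl(P\cap(P-z)\bigr)\le\vol_n(P)\,(1-N(z))_+^n,
$$
which comes from the Brunn--Minkowski inequality. The simplification here is to put $V$ in
place of $\vol_n(P)$. The estimate then holds by scaling, and nothing is lost because $V$
cancels. If $N(z)$ is kept in place of $\|Cz\|_\infty$, the same lines prove Zhang's
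inequality itself, without its equality case.

The extremal problem defining $V$ is the one from Minkowski's existence theorem, and
Minkowski's inequality shows that in fact $V=\vol_n(P)$; see
\cite[Sections~7.2 and~8.2]{Schneider}. We have not used this. Bounding the square of a
supremum by a multiple of the supremum is in the spirit of Ball's convolution argument for
Brascamp--Lieb constants; see \cite{BCCT}.}
\end{rem}

For the second bound we expand $\det C$ into determinants of facet normals. Up to
normalization, the sum of their absolute values is the volume of the projection body of
$P$. Estimates for this volume of the exponential order needed here are known from
Lutwak, Yang and Zhang \cite{LYZ}; we derive one directly.

\begin{proof}[Proof of Theorem \ref{thm-order}]
Let $A$ be the $m\times n$ matrix with rows $a_j^T$. By \eqref{eq-sum},
$a_S=\frac12(a_S-a_{[m]\setminus S})$, so $C=EA$ for an $n\times m$ matrix $E$ with entries
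$\pm\frac12$. By Hadamard's inequality, the $n\times n$ minors of $E$ are at most
$(\sqrt n/2)^n$ in absolute value. The Cauchy--Binet formula therefore gives
$$
|\det C|\le\left(\frac{\sqrt n}{2}\right)^n\sum_J|\det A_J|,
$$
where $J$ runs through the $n$-element subsets of $[m]$ and $A_J$ consists of the rows of
$A$ indexed by $J$.

Fix $J$ with $\det A_J\ne0$, and take $y_j=1-a_j^Tx/\beta_j$, $j\in J$, as coordinates on
$\R^n$. Each $y_j$ is nonnegative on $P$, and has mean value $1$ on $P$ because the
centroid is the origin. By Jensen's inequality,
$$
e^{-n}\vol_n(P)\le\int_Pe^{-\sum_{j\in J}y_j}\,dx
\le\frac{\prod_{j\in J}\beta_j}{|\det A_J|}\int_{[0,\infty)^n}e^{-\sum_{j\in J}y_j}\,dy
=\frac{\prod_{j\in J}\beta_j}{|\det A_J|}.
$$
Moreover, $n!\sum_J\prod_{j\in J}\beta_j\le(\beta_1+\cdots+\beta_m)^n=1$. Hence
$$
\vol_n(P)\,|\det C|\le\left(\frac{\sqrt n}{2}\right)^n\frac{e^n}{n!}.
$$
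Lemma~\ref{lem-frame} and $n!\ge(n/e)^n$ now yield $\Lambda(P)^{-1}\le(e^2\sqrt n/2)^n$.
\end{proof}

\section{Best frames and facets}\label{sec-facets}

The last proof is a logarithmic version of the second derivative argument applied in
\cite[Section~7]{CGG} to rectangles of minimal perimeter.

\begin{proof}[Proof of Theorem \ref{thm-facets}]
Suppose that two vectors of a best frame, say $u_1$ and $u_2$, are parallel to no facet.
Then neither is orthogonal to any $a_j$, so $N$ agrees with a linear function near each of
them. Rotate $u_1$ and $u_2$ through the angle $t$ in the plane they span, keep the other
vectors fixed, and let $f_i(t)=N(u_i(t))$ for $i=1,2$. For small $|t|$ we have $f_i>0$ and
$f_i''=-f_i$, whence
$$
(\log f_i)''=-1-(f_i'/f_i)^2<0.
$$
So $f_1f_2$ has no local minimum at $t=0$. By \eqref{eq-Lambda}, this contradicts the
choice of the frame.
\end{proof}

\end{document}
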